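\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\htop{h_{\rm top}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Fix}{Fix}

\title{Intrinsic ergodicity of Shub's example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $C^{1+\alpha}$ diffeomorphism in Shub's robustly transitive class has at most one measure of maximal entropy. Every $C^\infty$ one has exactly one, and it is Bernoulli and fully supported. No genericity, bunching, or domination inside the center is assumed. Uniqueness also holds, without an Anosov leaf, for every transitive $C^\infty$ partially hyperbolic skew product of area-preserving maps of $\TT^2$ in a hyperbolic homotopy class. The dimension of the center is decisive. With three-dimensional center, Shub's construction allows arbitrarily many ergodic measures of maximal entropy. With four-dimensional center, these measures can form any metrizable Choquet simplex, and in class $C^r$, $r<\infty$, there may be none.
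\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and results}

Shub's diffeomorphisms of $\TT^4$ \cite{Sh} fiber over an Anosov map and are Anosov on one invariant fiber. This single fiber makes them robustly transitive. The other fibers are free to carry sinks, homoclinic tangencies, or horseshoes of large entropy. Liang, Saghin, Yang and Yang \cite{LSYY} proved that, among those which satisfy certain bunching inequalities, an open and dense set has at most one measure of maximal entropy.

Here we prove this for all of them, and show that it fails once the fibers have dimension three. We begin by describing the class.

\subsection{The Shub class}

A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if it has a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. The strong foliations are denoted by $\cF^s$ and $\cF^u$. Throughout, $A$ is a transitive Anosov diffeomorphism of a closed connected manifold $N$.

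\begin{definition}
A partially hyperbolic diffeomorphism $f$ is \emph{fibered over $A$ with fiber $\TT^k$} if some homeomorphism identifies $M$ with $N\times\TT^k$ so that the sets $M_x=\{x\}\times\TT^k$ are the $C^1$ leaves of a foliation tangent to $E^c$, and $f(M_x)=M_{Ax}$. We write $\pi:M\to N$ for the projection.
\end{definition}

As $N$ is connected, all the maps $f:M_x\to M_{Ax}$ induce the same matrix $B$ on $H_1(\TT^k)$. Let $\lambda_B$ be its spectral radius.

\begin{definition}
The \emph{Shub class} consists of the diffeomorphisms fibered with fiber $\TT^2$ which have a fixed center leaf $S=M_a$ such that $f|_S$ is Anosov. We denote by $p$ a fixed point of $f|_S$.
\end{definition}

In this case $B$ is hyperbolic, and $f|_S$ is conjugate to $B$ by a homeomorphism homotopic to the identity \cite{Fr}. By the leaf conjugacy of Fisher, Potrie and Sambarino \cite{FPS}, this class contains the whole $C^1$ open set $\mathcal{SH}\subset{\rm Diff}^1(\TT^4)$ considered in \cite{LSYY}.

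\subsection{Results}

Hyperbolic periodic points $q,q'$ are \emph{homoclinically related} when $W^u(q)$ meets $W^s(q')$ transversally and $W^u(q')$ meets $W^s(q)$ transversally. The \emph{homoclinic class} of a hyperbolic fixed point is the closure of its transverse homoclinic points.

The route taken in \cite{LSYY} is to show that all saddles with the index of $p$ are related to $p$. Without genericity this is false (Proposition~\ref{p.saddle}). The following saddles, however, are always related to $p$, and they are the ones that matter for entropy.

\begin{definition}
Let $f$ be fibered with fiber $\TT^2$. A periodic point $q$ of period $\tau$ is a \emph{center-homoclinic saddle} if, for the restriction of $f^\tau$ to the center leaf of $q$, it is a saddle with a transverse homoclinic point.
\end{definition}

\begin{main}\label{t.A}
Let $f$ be any $C^1$ diffeomorphism in the Shub class. Then every center-homoclinic saddle is homoclinically related to $p$, and the homoclinic class of $p$ is $M$.
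\end{main}

When area is preserved along the center, transitivity can replace the Anosov leaf. By an \emph{area-preserving skew product} we mean a $C^\infty$ partially hyperbolic diffeomorphism $f(x,y)=(Ax,g_x(y))$ of $N\times\TT^2$ whose center is tangent to the fibers, where every $g_x$ preserves area and $B$ is hyperbolic.

\begin{main}\label{t.B}
For a transitive area-preserving skew product, any two center-homoclinic saddles are homoclinically related.
\end{main}

This applies to every accessible area-preserving skew product, by Brin's theorem \cite{Br}.

Buzzi, Crovisier and Sarig \cite{BCS} extended the homoclinic relation to ergodic hyperbolic measures. One writes $\mu_1\preceq\mu_2$ if $W^u(z_1)$ meets $W^s(z_2)$ transversally for all $z_i$ in some sets of positive $\mu_i$-measure. The measures are \emph{homoclinically related} if $\mu_1\preceq\mu_2\preceq\mu_1$. An \emph{equilibrium state} of a continuous function $\phi$ is an invariant probability maximizing $h_\mu(f)+\int\phi\,d\mu$. For a fibered $f$, define the \emph{center entropy} and the \emph{center oscillation} by
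$$
h^c(\mu)=h_\mu(f)-h_{\pi_*\mu}(A),\qquad \osc^c\phi=\max_{x\in N}\Big(\max_{M_x}\phi-\min_{M_x}\phi\Big).
$$

\begin{main}\label{t.C}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism in the Shub class, $\alpha>0$, or a transitive area-preserving skew product. Let $\phi$ be H\"older continuous.
\begin{enumerate}
\item All ergodic measures with positive center entropy are hyperbolic and homoclinically related.
\item At most one of them is an equilibrium state of $\phi$. Such a state is Bernoulli, and in the Shub class it has full support.
\item If $\osc^c\phi<\log\lambda_B$, then $\phi$ has at most one equilibrium state, and that state has positive center entropy.
\end{enumerate}
\end{main}

For $C^\infty$ maps, equilibrium states exist by Newhouse's theorem \cite{N}.

\begin{corollary}
Every $C^\infty$ diffeomorphism in the Shub class, and every transitive area-preserving skew product, has exactly one measure of maximal entropy. This measure is Bernoulli.
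\end{corollary}

Buzzi and Fisher \cite{BF} asked whether robust transitivity forces a unique measure of maximal entropy. It does not: F.~and M.~A.~Rodriguez Hertz, Tahzibi and Ures \cite{RRTU} found examples with circle fibers that have more than one, but finitely many, ergodic ones. Our last theorem shows that robust transitivity forces neither finiteness nor existence.

\begin{main}\label{t.D}
There are $C^1$ robustly transitive diffeomorphisms of each of the following kinds. All of them are fibered over an automorphism of $\TT^2$ and have a fixed Anosov center leaf.
\begin{enumerate}
\item For each $J\ge1$, a $C^\infty$ diffeomorphism of $\TT^5$ with at least $J$ ergodic measures of maximal entropy.
\item For each nonempty metrizable Choquet simplex $K$, a $C^\infty$ diffeomorphism of $\TT^6$ whose set of measures of maximal entropy is affinely homeomorphic to $K$.
\item For each integer $r\ge1$, a $C^r$ diffeomorphism of $\TT^6$ with no measure of maximal entropy.
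\end{enumerate}
\end{main}

Before \cite{LSYY}, maximal measures of Shub's example were studied by Newhouse and Young \cite{NY} and by Carvalho and P\'erez \cite{CP}, who need an invariant foliation by curves in the center, and by \'Alvarez \cite{Al}, who needs a dominated center. Marin, Poletti and Veiga \cite{MPV} obtained finiteness and exponential mixing for certain skew products with surface fibers. On surfaces, transitivity and positive entropy give at most one maximal measure, by \cite{BCS} in class $C^\infty$ and by Lin and Tian \cite{LT1} in class $C^{1+\alpha}$. We do not know whether Theorem~\ref{t.B} survives without preservation of area.

The argument of \cite{LSYY} differentiates the holonomies and perturbs their derivatives. Ours uses holonomies only as homeomorphisms. If an unstable curve in a center leaf is nowhere transverse to the stable foliation coming from $S$, then it is bounded in the universal cover, so it lies in a compact arc. An arc has no room for a homoclinic orbit. The estimates in the cover go back to Franks \cite{Fr}. For a single surface map, the distinction between bounded and unbounded continua is also central to the work of Crovisier, Garc\'ia-Sassi, Lima and Tal \cite{CGLT}. The quadrilaterals and the Sard-type argument used for Theorem~\ref{t.B} are adapted from \cite{BCS}.

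\section{Preliminaries}

In this section $f$ is fibered over $A$. After Section~\ref{ss.hol} the fiber is $\TT^2$.

\subsection{Holonomies between center leaves}\label{ss.hol}

The stable and unstable leaves of $A$ are dense. There is $R_0$ such that $W^u_{R_0}(x)\cap W^s_{R_0}(x')\neq\emptyset$ for all $x,x'\in N$.

We recall why $\pi$ maps each leaf $\cF^u(z)$ homeomorphically onto $W^u(\pi z)$. By uniform continuity, $\pi$ sends small strong unstable discs into local unstable manifolds. It is injective on them, because nearby points of a fiber are nearby within that fiber and $E^u\cap E^c=0$. The same holds for stable discs. Since $\dim E^s+\dim E^u=\dim N$, the dimensions match. By invariance of domain and compactness, the images contain local manifolds of uniform size. Iteration gives the claim.

So for $x'\in W^u(x)$ there is a holonomy homeomorphism $h^u_{x,x'}:M_x\to M_{x'}$ along $\cF^u$, and $f\circ h^u_{x,x'}=h^u_{Ax,Ax'}\circ f$. For each $R$, the holonomies with $x'\in W^u_R(x)$ form a continuous compact family of homeomorphisms of $\TT^k$, all homotopic to the identity. The maps $h^s_{x,x'}$ are defined likewise.

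\subsection{Center curves}\label{ss.curves}

Let $b$ be a periodic point of $A$. Let $z$ belong to a hyperbolic set of saddle type for a return map of $M_b$, and let $W^s_c(z),W^u_c(z)\subset M_b$ be its invariant curves. The stable manifold $W^s(z)$ in $M$ is the $\cF^s$-saturation of $W^s_c(z)$. For $x\in W^s(b)$ put
$$
\Gamma^s_x(z)=W^s(z)\cap M_x=h^s_{b,x}\big(W^s_c(z)\big).
$$
This is an injectively immersed $C^1$ curve, even if $h^s_{b,x}$ is not differentiable. Indeed, $\pi^{-1}(W^s(b))$ is the stable manifold of the normally hyperbolic surface $M_b$, so it is a $C^1$ manifold tangent to $E^s\oplus E^c$ \cite{HPS}. Inside it, $W^s(z)$ and $M_x$ are transverse. Compact pieces of $\Gamma^s_x(z)$ depend continuously on $z$ in the $C^1$ topology. Define $\Gamma^u_x(z)$ similarly for $x\in W^u(b)$.

We have $TW^s(z)=E^s\oplus T\Gamma^s_x(z)$ and $TW^u(z')=E^u\oplus T\Gamma^u_x(z')$. Hence $W^u(z')$ and $W^s(z)$ are transverse at a point of $M_x$ exactly when the curves $\Gamma^u_x(z')$ and $\Gamma^s_x(z)$ are transverse there in $M_x$.

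\subsection{Displacement of center paths}

Assume that $B$ is hyperbolic. For a path $c$ in a center leaf $M_x=\TT^2$, let $v(c)\in\RR^2$ be the difference of the endpoints of a lift. Let $v^u(c)$ and $v^s(c)$ be its coordinates in an eigenbasis of $B$. By compactness, $v(fc)-Bv(c)$ is bounded independently of $c$. So is $v(hc)-v(c)$, when $h$ ranges over holonomies between leaves at bounded stable or unstable distance. Summing a geometric series, we get a constant $C_0$ such that for $n\ge0$
\begin{equation}\label{e.disp}
|v^u(f^nc)|\ge\lambda_B^n\big(|v^u(c)|-C_0\big),\qquad |v^s(f^nc)|\le|v^s(c)|+C_0 .
\end{equation}
The same holds for $f^{-1}$ with $s$ and $u$ exchanged.

\begin{lemma}\label{l.disp}
\begin{enumerate}
\item If $\diam f^nc\to0$ as $n\to+\infty$, then $|v^u(c)|\le C_0$. If $\diam f^{-n}c\to0$, then $|v^s(c)|\le C_0$.
\item For every $C$ there is $D$ with the following property. Let $c_1,c_2$ be paths in one center leaf, with $|v^s|\le C$ on all subpaths of $c_1$ and $|v^u|\le C$ on all subpaths of $c_2$. If $|v^u(c_1)|\ge D$ and $|v^s(c_2)|\ge D$, then $c_1$ meets $c_2$.
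\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from \eqref{e.disp}. For the second, use eigencoordinates on $\RR^2$. A lift of $c_1$ lies in a horizontal strip of height $2C$, and a lift of $c_2$ lies in a vertical strip of width $2C$. If $D$ is large, then after an integer translation of one lift there is a rectangle that the first crosses from left to right and the second from bottom to top.
\end{proof}

\subsection{Hyperbolic measures}

The next two results hold for $C^{1+\alpha}$ diffeomorphisms in any dimension.

\begin{theorem}[{Katok \cite{K}; see \cite{ACW} and \cite[Section 2]{BCS}}]\label{t.katok}
Let $\mu$ be an ergodic hyperbolic measure with positive entropy, $\mathcal V$ a weak-$*$ neighborhood of $\mu$, and $\varepsilon>0$. There is a hyperbolic basic set $\Lambda$ with $\htop(f|_\Lambda)>h_\mu(f)-\varepsilon$, whose invariant measures lie in $\mathcal V$, and whose periodic orbits are homoclinically related to $\mu$.
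\end{theorem}

\begin{theorem}[{\cite[Section 1.6]{BCS}, based on \cite{Be}}]\label{t.bcs}
Let $\phi$ be H\"older and let $\mathcal O$ be a hyperbolic periodic orbit. At most one ergodic hyperbolic equilibrium state of $\phi$ is homoclinically related to $\mathcal O$. Its support is the homoclinic class of $\mathcal O$, and it is isomorphic to the product of a Bernoulli scheme and a finite cyclic permutation.
\end{theorem}

\begin{proposition}\label{p.measure}
Let $f$ be $C^{1+\alpha}$ and let $\mu$ be ergodic with $h^c(\mu)>0$. Then $\mu$ is hyperbolic and is homoclinically related to the orbit of a center-homoclinic saddle.
\end{proposition}

\begin{proof}
Put $\nu=\pi_*\mu$. The center leaves form a compact family of $C^1$ surfaces. Parametrizing them measurably with uniform $C^1$ bounds, we may view $f$ as a random $C^1$ diffeomorphism of $\TT^2$ over $(A,\nu)$. Its fiber entropy is $h^c(\mu)$, by the Abramov--Rokhlin formula. Apply the fibered Ruelle inequality \cite{BB}, which bounds fiber entropy by the sum of the positive fiber exponents, to $f$ and to $f^{-1}$. One center exponent is then positive and the other is negative. So $\mu$ is hyperbolic.

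Let $\varepsilon=h^c(\mu)/3$. Since $A$ is expansive, its entropy function is upper semicontinuous. So $\mu$ has a neighborhood $\mathcal V$ on which $h_{\pi_*\mu'}(A)<h_\nu(A)+\varepsilon$. Take $\Lambda$ from Theorem~\ref{t.katok}. Every invariant measure on $\pi\Lambda$ lifts to $\Lambda$, and therefore
$$
\htop(A|_{\pi\Lambda})\le h_\nu(A)+\varepsilon<\htop(f|_\Lambda).
$$
The upper exponential growth rate of $\#\Fix(f^n|_\Lambda)$ equals $\htop(f|_\Lambda)$. That of $\#\Fix(A^n|_{\pi\Lambda})$ is at most $\htop(A|_{\pi\Lambda})$, by expansivity. So there are leaves containing arbitrarily many points of $\Fix(f^n|_\Lambda)$, for suitable $n$. In particular, there are distinct and arbitrarily close points $q,q'\in\Fix(f^n|_\Lambda)$ in a common leaf $M_b$.

Both are saddles of $f^n|_{M_b}$, because $\Lambda$ has the index of $\mu$. The manifolds $W^u_{\rm loc}(q)$ and $W^s_{\rm loc}(q')$ meet transversally at a point projecting into $W^u_{\rm loc}(b)\cap W^s_{\rm loc}(b)=\{b\}$. The same is true with $q$ and $q'$ exchanged. Thus $q$ and $q'$ form a transverse cycle inside $M_b$. By the inclination lemma, $q$ is center-homoclinic.
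\end{proof}

\subsection{Center entropy of equilibrium states}

\begin{lemma}\label{l.eq}
If $B$ is hyperbolic, every equilibrium state $\mu$ of a continuous $\phi$ satisfies $h^c(\mu)\ge\log\lambda_B-\osc^c\phi$.
\end{lemma}

\begin{proof}
Manning's argument \cite{Ma} gives $\htop(f,M_x)\ge\log\lambda_B$ for every $x$. To see this, fix a path $c$ in $M_x$ with $|v^u(c)|\ge C_0+1$. Suppose $M_x$ is covered by $m$ Bowen balls of length $n+1$ and small fixed radius. A lift of $c$ is then covered by $O(m)$ sets whose lifted iterates remain small up to time $n$. By connectedness $|v(f^nc)|=O(m)$, so \eqref{e.disp} gives $\lambda_B^n=O(m)$.

Put $\nu=\pi_*\mu$. The Ledrappier--Walters formula \cite{LW} yields
$$
\sup_{\pi_*\mu'=\nu}h_{\mu'}(f)=h_\nu(A)+\int\htop(f,M_x)\,d\nu\ge h_\nu(A)+\log\lambda_B .
$$
Each such $\mu'$ satisfies $\int\phi\,d\mu'\ge\int\phi\,d\mu-\osc^c\phi$. Since $\mu$ is an equilibrium state, $h_\mu(f)\ge h_{\mu'}(f)-\osc^c\phi$, and the lemma follows.
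\end{proof}

\section{Proof of Theorem~\ref{t.A}}

\subsection{The foliations coming from the Anosov leaf}

For $x\in W^s(a)$, the curves $\Gamma^s_x(z)$, $z\in S$, form a foliation $\cS_x$ of $M_x$ with a continuous tangent line field. It is a homeomorphic image of the linear stable foliation of $B$. Hence its leaves are dense, and they lift to properly embedded lines in $\RR^2$. For $x\in W^u(a)$ we obtain a foliation $\cU_x$ in the same way.

\begin{lemma}\label{l.tangent}
A connected $C^1$ curve in $M_x$ either lies in a leaf of $\cS_x$ or meets $\Gamma^s_x(p)$ transversally.
\end{lemma}

\begin{proof}
If the curve is transverse to $\cS_x$ at some point, it crosses the dense leaf $\Gamma^s_x(p)$ transversally nearby. Suppose it is everywhere tangent to $\cS_x$. Vectors tangent to $\cS_x$ are contracted by $Df^n$ uniformly over the compact set $M_x$. So the lengths of the iterates of any compact subarc tend to zero, and the curve lies in a single stable manifold $W^s(z)$.
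\end{proof}

\subsection{The homoclinic relation}

Let $q\in M_b$ be a center-homoclinic saddle of period $\tau$. Choose $x\in W^u(b)\cap W^s(a)$. We claim that $\Gamma^u_x(q)$ meets $\Gamma^s_x(p)$ transversally.

Otherwise, by Lemma~\ref{l.tangent}, $\Gamma^u_x(q)$ lies in a leaf $\ell$ of $\cS_x$. Every compact arc $c$ of $\Gamma^u_x(q)$ then shrinks under both forward and backward iteration. By Lemma~\ref{l.disp}(1),
$$|v^u(c)|\le C_0\quad\text{and}\quad|v^s(c)|\le C_0 .$$
So $\Gamma^u_x(q)$ has a bounded lift. As the lifts of $\ell$ are properly embedded lines, $\Gamma^u_x(q)$ lies in a compact arc of $\ell$.

Now apply the homeomorphism $h^u_{x,b}$. The closure $I$ of $W^u_c(q)$ is a compact arc. It is invariant under $f^\tau$, and $f^{2\tau}|_I$ preserves orientation, so every orbit of $f^{2\tau}|_I$ is monotone. But $I$ contains a homoclinic point $z\ne q$, whose orbit converges to $q$ in both directions of time. This contradiction proves the claim.

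By Section~\ref{ss.curves}, $W^u(q)$ meets $W^s(p)$ transversally. The same argument for $f^{-1}$ shows that $W^s(q)$ meets $W^u(p)$ transversally.

\subsection{The homoclinic class of $p$}

Suppose that a nonempty open set $O$ contains no transverse homoclinic point of $p$. Let $H=W^u(a)\cap W^s(a)$, a dense subset of $N$. For $x\in H$, the foliations $\cS_x$ and $\cU_x$ are tangent throughout $O\cap M_x$, since otherwise their dense leaves $\Gamma^s_x(p)$ and $\Gamma^u_x(p)$ would cross transversally in $O$. By Lemma~\ref{l.tangent},
\begin{equation}\label{e.same}
\cS_x=\cU_x\ \text{ on }O\cap M_x,\quad\text{for every }x\in H.
\end{equation}

Fix $x\in H$ with $O\cap M_x\neq\emptyset$. Take a closed foliation box $Q\cong[-1,1]^2$ in $O\cap M_x$, with horizontal plaques, and let $\eta=\{0\}\times[-1,1]$. For large $n$ define
$$
\{y_n\}=W^u_{\rm loc}(A^nx)\cap W^s_{\rm loc}(A^{-n}x),\qquad x_n=A^{-n}y_n,\qquad x_n'=A^ny_n .
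$$
These points belong to $H$. The points $x_n\in W^u_{\rm loc}(x)$ and $x'_n\in W^s_{\rm loc}(x)$ tend to $x$. The unstable distance from $A^{2n}x$ to $x_n'$ stays bounded, because these two points are the images of $a$ and $x$ under a short stable holonomy defined on a fixed disc of $W^u(a)$. Likewise the stable distance from $A^{-2n}x$ to $x_n$ stays bounded.

The endpoints of a lift of $\eta$ lie on different lifted leaves of $\cS_x$. Projecting to $S$ by stable holonomy and conjugating to $B$, we see that $|v^u(f^n\eta)|\to\infty$. By \eqref{e.disp}, $v^s$ is uniformly bounded on subpaths of $f^n\eta$. The symmetric statements hold for $f^{-n}\eta$. Carry both paths to $M_{y_n}$ by local holonomies. By Lemma~\ref{l.disp}(2) they meet for large $n$. So there are $\zeta,\zeta'\in\eta$, depending on $n$, with
$$
f^{2n}\big(h^u_{x,x_n}(\zeta)\big)=h^s_{x,x'_n}(\zeta').
$$

Let $P,P'$ be the plaques of $Q$ through $\zeta,\zeta'$. Put $L=h^u_{x,x_n}(P)$ and $L'=h^s_{x,x_n'}(P')$. The images of $\zeta$ and $\zeta'$ cut $L$ and $L'$ into halves whose diameters are bounded below independently of $n$. The plaques of $Q$ shrink uniformly in both directions of time. Moreover $f^{2n}L$ and $f^{-2n}L'$ are images of $f^{2n}P$ and $f^{-2n}P'$ under holonomies of bounded length. Hence
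\begin{equation}\label{e.small}
\diam f^{2n}L\to0,\qquad\diam f^{-2n}L'\to0 .
\end{equation}

For large $n$, $L$ is an arc of $\cU_{x_n}$ contained in $O$, so it is an arc of $\cS_{x_n}$ by \eqref{e.same}. Thus $f^{2n}L$ and $L'$ are arcs of one leaf of $\cS_{x'_n}$, cut at the same point. Choose halves $L_+$ and $L'_+$ such that $f^{2n}L_+$ and $L'_+$ leave that point on the same side. Then $L_+'\subset f^{2n}L_+$ or $L_+\subset f^{-2n}L_+'$. Both contradict \eqref{e.small}. This proves Theorem~\ref{t.A}. \qed

\section{Proof of Theorem~\ref{t.B}}

Let $f$ be a transitive area-preserving skew product, and write $f^n(x,y)=(A^nx,g^n_x(y))$. By domination, $h^s_{x,x'}$ is the uniform limit of $(g^n_{x'})^{-1}\circ g^n_x$, so it preserves area. The same is true of $h^u_{x,x'}$. We first show that center curves are unbounded in the cover, and then that the resulting crossings give transverse intersections.

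\subsection{Unboundedness}

\begin{proposition}\label{p.unbounded}
Let $q\in M_b$ be a center-homoclinic saddle. Then $v(c)$ is unbounded as $c$ ranges over the compact arcs of the curves $\Gamma^u_x(q)$, $x\in W^u(b)$.
\end{proposition}

\begin{proof}
Suppose that $|v(c)|\le C$ for all these arcs. Let $\tau$ be the period of $q$. By the inclination lemma there is a small closed quadrilateral $Q\subset M_b$ with a corner at $q$, two sides in $W^u_c(q)$ and two sides in $W^s_c(q)$. Lift $q$ and $Q$ to $\tilde q\in\tilde Q\subset\RR^2$, and let $G$ be the lift of $g^\tau_b$ that fixes $\tilde q$.

Let $x\in W^u(b)$ and let $\tilde h$ be a lift of $h^u_{b,x}$. The Jordan curve $\tilde hG^m(\partial\tilde Q)$ passes through $\tilde h(\tilde q)$. It consists of two arcs of diameter at most $C$ and two arcs whose diameters tend to zero as $m\to\infty$. Hence
\begin{equation}\label{e.ball}
\tilde hG^m(\tilde Q)\subset\overline B\big(\tilde h(\tilde q),2C+1\big)\quad\text{for all large }m.
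\end{equation}
Taking $x=b$, we see that $\Omega=\bigcup_{m\ge0}G^m\tilde Q$ is bounded. The sets $G^j\Omega$ decrease and have equal finite area. So almost every point of $\Omega$ lies in $G^m\tilde Q$ for infinitely many $m$. Such points are dense in $\Omega$. It follows that the ball in \eqref{e.ball} contains all of $\tilde h(\Omega)$, for every $x\in W^u(b)$.

We have $f^{\tau j}\circ h^u_{b,x}=h^u_{b,A^{\tau j}x}\circ f^{\tau j}$ and $G^j\tilde Q\subset\Omega$. So the forward iterates of the discs $h^u_{b,x}(Q)$ have lifts of uniformly bounded diameter. The same then holds, with some bound $C'$, for the discs
$$
h^s_{x,x'}\,h^u_{b,x}(Q),\qquad x\in W^u_{\rm loc}(b),\quad x'\in W^s_{\rm loc}(x).
$$
These discs and their iterates all have the area of $Q$. The union of the discs has nonempty interior in $M$, so by transitivity its forward orbit is dense.

Fix any $x\in N$. Passing to Hausdorff limits of lifted discs, we find for every $y\in\RR^2$ a compact set $Y\ni y$, of area at least that of $Q$, with $\diam\tilde g^j_x(Y)\le C'$ for all $j\ge0$. Here $\tilde g^j_x$ is a lift of $g^j_x$. Let $\beta=\pm\lambda_B$ be the expanding eigenvalue of $B$, and set
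$$
\Theta(y)=\lim_{j\to\infty}\beta^{-j}\big(\tilde g^j_x(y)-\tilde g^j_x(0)\big)^u .
$$
The convergence is uniform, so $\Theta$ is continuous, and $\Theta(y)-y^u$ is bounded. Thus $\Theta$ maps $\RR^2$ onto $\RR$. It is constant on each $Y$, so all its uncountably many level sets have positive area. This is impossible.
\end{proof}

\subsection{Transversality}

Let $q_1\in M_{b_1}$ and $q_2\in M_{b_2}$ be center-homoclinic saddles. By symmetry it suffices to show that $W^u(q_1)$ meets $W^s(q_2)$ transversally.

Apply Proposition~\ref{p.unbounded} to $f$ and $f^{-1}$, together with Lemma~\ref{l.disp}(1). We obtain center arcs in $W^u(q_1)$ with $|v^u|$ arbitrarily large, and center arcs in $W^s(q_2)$ with $|v^s|$ arbitrarily large. Holonomies of length at most $R_0$ carry any two of them to a common leaf $M_x$, changing $v$ by a bounded amount. By Lemma~\ref{l.disp} we get compact arcs $\gamma\subset\Gamma^u_x(q_1)$ and $c\subset\Gamma^s_x(q_2)$ such that $\gamma$ meets every path that is $C^0$ close to $c$. Both arcs are $C^\infty$, because the manifolds in Section~\ref{ss.curves} are now $C^\infty$.

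Let $\Lambda\subset M_{b_2}$ be a mixing horseshoe of a return map, containing $q_2$ as a fixed point. Let $Z$ be a small compact neighborhood of $q_2$ in $\Lambda\cap W^u_{c,\rm loc}(q_2)$. It has positive Hausdorff dimension. Continuing $c$ along the stable lamination of $\Lambda$ gives disjoint arcs $c_z\subset\Gamma^s_x(z)$, $z\in Z$, all of which meet $\gamma$. These arcs, slightly prolonged, have two properties.
\begin{itemize}
\item For each $r$ they are uniformly bounded in the $C^r$ norm, by the stable manifold theorem.
\item The distance between $c_z$ and $c_{z'}$, measured along transversals, is everywhere uniformly comparable to $d(z,z')$.
\end{itemize}
The second is the usual bounded distortion estimate along a one-dimensional unstable direction (see \cite{PR} and \cite[Section 4]{BCS}). It applies because the stable lamination of $\Lambda$ has codimension one in the smooth invariant manifold $W^s(b_2)\times\TT^2$.

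Suppose that $\gamma$ is tangent to the arcs $c_z$ at every intersection point. Cover the compact set of these points by finitely many charts in which $\gamma$ and the $c_z$ are graphs of functions $\gamma(s)$ and $c_z(s)$. In one chart, let $E$ be the set of abscissas of intersection points. For $s\in E$, let $z(s)$ be the index of the arc met there.

Fix $s_0\in E$ and put $\Delta=\gamma-c_{z(s_0)}$. For $s\in E$, the function $c_{z(s)}-c_{z(s_0)}$ has the same value and derivative at $s$ as $\Delta$. Its supremum norm is $O(|\Delta(s)|)$ and its $C^r$ norm is bounded. The interpolation inequality therefore gives, for every $r$,
$$
|\Delta'(s)|\le C_r|\Delta(s)|^{1-1/r},\qquad s\in E .
$$
If $\Delta$ vanishes to finite order $j$ at $s_0$, this inequality with $r>j$ fails for all $s\ne s_0$ near $s_0$. Then $s_0$ is isolated in $E$. At the other points $s_0\in E$ the function $\Delta$ is flat, and Taylor's formula gives
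$$
d\big(z(s),z(s_0)\big)\le C_r'|s-s_0|^r\qquad\text{for all }s\in E\text{ and all }r,
$$
with $C'_r$ independent of $s_0$. So $z(E)$ is the union of a countable set and a set of Hausdorff dimension zero. As finitely many such sets cover $Z$, we have a contradiction.

Hence $W^u(q_1)$ meets some $W^s(z)$, $z\in\Lambda$, transversally. Since $W^s(q_2)\cap\Lambda$ is dense in $\Lambda$, it also meets $W^s(q_2)$ transversally. \qed

\section{Proof of Theorem~\ref{t.C}}

By Theorems~\ref{t.A} and~\ref{t.B}, any two center-homoclinic saddles are homoclinically related. Item (1) follows from Proposition~\ref{p.measure} and the transitivity of the homoclinic relation. Theorem~\ref{t.bcs} then gives uniqueness in item (2). In the Shub class the support of the equilibrium state $\mu$ is the homoclinic class of $p$, which is $M$.

The saddles are related as points, and not merely as orbits. So the uniqueness just proved also holds for $f^n$ and the potential $\sum_{j<n}\phi\circ f^j$. The ergodic components of $\mu$ under $f^n$ are equilibrium states of this potential with positive center entropy. They therefore coincide. Thus $\mu$ is totally ergodic, and it is Bernoulli by Theorem~\ref{t.bcs}.

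Finally, almost every ergodic component of an equilibrium state is an equilibrium state. So item (3) follows from item (2) and Lemma~\ref{l.eq}. \qed

\section{Proof of Theorem~\ref{t.D}}

We place a system of large entropy inside a hypersurface that attracts strongly, except near the Anosov leaf. An orbit off the hypersurface can then use this system only rarely. A normal direction that contracts over some base points and expands over others is the mechanism of Kan's example \cite{Kan}. Lin and Tian \cite{LT2} have also used the Toeplitz systems of \cite{DS} in smooth constructions, to realize entropy functions.

\subsection{The construction}

Let $k\in\{2,3,4\}$. Let $B$ be an even power of the companion matrix of the Pisot polynomial $X^k-X^{k-1}-\dots-1$, high enough that $B$ has at least $J$ fixed points in $\TT^k$. In suitable linear coordinates $(v,u)\in\RR\times\RR^{k-1}$ we have $B(v,u)=(\lambda v,B_su)$ with $\lambda>1$, where
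$$
B_sw=\beta w\ \ (k=2),\qquad B_sz=\gamma z\ \ (k=3),\qquad B_s(w,z)=(\beta w,\gamma z)\ \ (k=4).
$$
Here $w\in\RR$, $z\in\CC$, $0<\beta<1$ and $0<|\gamma|<1$. For $k=4$ put $|u|=\max(|w|,|z|)$. Scale the coordinates so that the boxes $\{|v|\le4,\ |u|\le4\}$ around $J$ chosen fixed points are embedded and disjoint.

Fix smooth functions $\rho(v)$ and $\sigma(u)$ with values in $[0,1]$. Require that $\rho(0)=1$ and that $\rho$ is supported in $(-1,1)$. Require that $\sigma=1$ for $|u|\le1$ and $\sigma=0$ for $|u|\ge2$. The remaining data are chosen in the following order.
\begin{enumerate}
\item[(i)] An isotopy $(\varphi_s)_{s\in[0,1]}$ of $\RR^{k-1}$, compactly supported in $\{|u|<1\}$, with $\varphi_0={\rm id}$.
\item[(ii)] A large $\kappa>0$ and a smooth diffeomorphism $\omega$ of $\RR$ such that $0<\omega'\le2$, $|\omega(v)|\le|v|$, $\omega(v)=e^{-\kappa}v$ for $|v|\le1$, and $\omega(v)=v$ for $|v|\ge3$.
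\item[(iii)] A symmetric hyperbolic matrix $A\in{\rm SL}(2,\ZZ)$ with a large eigenvalue.
\item[(iv)] A compact $A$-invariant set $\Sigma\subset\TT^2\setminus\{0\}$, and smooth functions $t,t_1:\TT^2\to[0,1]$ vanishing near $0$, with $t^{-1}(1)=\Sigma$ and $t_1=1$ on $\{t>0\}$.
\end{enumerate}
In each box put
$$
\Psi_x(v,u)=\big(v,\varphi_{t(x)\rho(v)}(u)\big),\qquad
\Phi_x(v,u)=\big(v+t_1(x)\sigma(u)(\omega(v)-v),\,u\big),
$$
and extend both maps by the identity. They are diffeomorphisms of $\TT^k$. Define
$$
g_x=B\circ\Phi_x\circ\Psi_x,\qquad f(x,y)=(Ax,g_x(y)).
$$
The norms $\|Dg_x^{\pm1}\|$ are bounded in terms of $B$ and the data (i), (ii). In (iii) we take the eigenvalue larger than this bound. Then $f$ is partially hyperbolic and fibered over $A$, and $f|_{M_0}=B$.

\begin{lemma}[Shub's argument]
The diffeomorphism $f$ is $C^1$ robustly transitive.
\end{lemma}

\begin{proof}
The center foliation is smooth. By \cite[Theorems 7.1 and 7.2]{HPS}, every $C^1$ nearby map is fibered over $A$ and has a fixed leaf on which it is Anosov and conjugate to $B$. Let $p$ be a fixed point in that leaf. Its stable manifold is dense in the leaf. By holonomy it is dense in every leaf over $W^s(0)$, and hence in $M$. The same holds for $W^u(p)$. The inclination lemma gives topological mixing.
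\end{proof}

\subsection{An entropy bound off the hypersurfaces}

Let $T_j=\TT^2\times\{v=0,\ |u|\le4\}$ in the $j$-th box, and let $T=\bigcup_jT_j$. Then $f(T_j)\subset T_j$, and on $T_j$ the map is
\begin{equation}\label{e.T}
(x,u)\mapsto\big(Ax,\,B_s\varphi_{t(x)}(u)\big).
\end{equation}
Let $U$ be the union over the boxes of $\{t>0\}\times\{|v|<1,\ |u|<1\}$. Since $0<\omega'\le2$ and $|\omega(v)-v|\le3$, the norm $\|D\Phi_x\|$ is bounded independently of $\kappa$. So there are constants $C_1,C_2>0$ with
$$
\log\|Dg_x(y)\|\le C_1+C_2\mathbf 1_U(x,y),
$$
where $C_1$ depends on none of the data (i)--(iv), and $C_2$ depends only on (i). In (ii) we require $\kappa\ge kC_2\log\lambda$.

\begin{lemma}\label{l.off}
Every ergodic measure with $\mu(T)=0$ satisfies $h_\mu(f)\le\htop(A)+kC_1+1$.
\end{lemma}

\begin{proof}
Let $\delta=\min(|v|,1)$ in the boxes and $\delta=1$ elsewhere. This function vanishes exactly on $T$. The maps $\Psi_x$ and $\Phi_x$ preserve the boxes and do not increase $|v|$. On $U$ their composition multiplies $v$ by $e^{-\kappa}$. Hence $\delta\circ f\le\lambda\delta$ everywhere, and $\delta\circ f\le\lambda e^{-\kappa}\delta$ on $U$. So, $\mu$-almost everywhere,
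$$
\log\delta\circ f^n-\log\delta\le n\log\lambda-\kappa\sum_{j<n}\mathbf 1_U\circ f^j .
$$
By recurrence, the left side is bounded below along a subsequence. Birkhoff's theorem gives $\mu(U)\le(\log\lambda)/\kappa$. Each of the $k$ center exponents is therefore at most $C_1+1/k$. The strong unstable exponent is $\htop(A)$, and Ruelle's inequality concludes the proof.
\end{proof}

\subsection{Inserting a diffeomorphism of the disc}

Let $k\in\{3,4\}$. Fix $0<\varepsilon<|\gamma|/2$ and let $\mathbb D=\{|z|\le\varepsilon\}$. Let $g$ be a diffeomorphism of $\CC$ that is the identity outside $\mathbb D$ and has positive entropy. Replacing it by a power, assume that
$$
\htop(g|_{\mathbb D})>kC_1+2 .
$$
Take a smooth diffeomorphism $R$ of $\CC$ that is the identity on $\mathbb D$, equals $\gamma z$ for $|z|\ge1/2$, and satisfies $|R(z)|<|z|$ outside $\mathbb D$. Put $G=R\circ g$. Every invariant probability of $G$ is carried by $\mathbb D$, where $G=g$.

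The map $\gamma^{-1}G$ is the identity for $|z|\ge1/2$. By Smale's theorem \cite{Sm}, there is an isotopy $\xi_s$ from the identity to $\gamma^{-1}G$, supported in $\{|z|\le3/4\}$. If $g$ is only $C^r$, we get a $C^r$ isotopy by first joining $\gamma^{-1}G$ linearly to a smooth approximation.

Using a Markov partition, choose a mixing zero-dimensional basic set $\Sigma_0\not\ni0$ of $A$ with entropy larger than $\htop(A)-1$. We will always take $\Sigma\subset\Sigma_0$ with $\htop(A|_\Sigma)>\htop(A)-1$. Then
\begin{equation}\label{e.gap}
\htop(A|_\Sigma\times g|_{\mathbb D})>\htop(A)+kC_1+1 .
\end{equation}

\subsection{Three-dimensional center}

Let $k=3$, let $g$ be smooth, and take $\varphi_s=\xi_s$ and $\Sigma=\Sigma_0$. By \eqref{e.T}, each $T_j$ contains a copy of $A|_\Sigma\times g|_{\mathbb D}$. An ergodic measure of maximal entropy exists by \cite{N}. By \eqref{e.gap} and Lemma~\ref{l.off}, it is carried by some $T_j$. The sets $T_1,\dots,T_J$ are disjoint and have the same dynamics \eqref{e.T}. So each of them carries such a measure. This proves item (1).

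\subsection{Four-dimensional center}

Let $k=4$ and $J=1$. We use the coordinate $w$ to isolate $\Sigma$. Fix $0<w_0<\beta$. Choose a smooth increasing diffeomorphism $\theta\ge{\rm id}$ of $\RR$, compactly supported in $(0,1)$, such that
$$
\beta\theta(w_0)=w_0,\qquad \beta\theta(w)<w\quad\text{for all other }w>0 .
$$
Choose smooth functions $\chi(w)$ and $\chi_1(z)$ with values in $[0,1]$, compactly supported in $(0,1)$ and $\{|z|<1\}$ respectively. Require $\chi(w_0)=1$, and $\chi_1=1$ for $|z|\le1/2$. Let $\varphi_s$ be the diffeomorphism
$$
(w,z)\mapsto\big(w,\xi_{s\chi(w)}(z)\big)\quad\text{followed by}\quad(w,z)\mapsto\big(w+s\chi_1(z)(\theta(w)-w),\,z\big).
$$

Under \eqref{e.T} the function $|w|$ never increases. It strictly decreases unless $w=0$, or $w=w_0$ and $t(x)=1$. So an ergodic measure on $T$ is carried by one of these two sets. On the first, $z\mapsto\gamma z$, and the entropy is at most $\htop(A)$. On the second, $z\mapsto G(z)$, and the measure is carried by
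$$
X=\Sigma\times\{v=0,\ w=w_0\}\times\mathbb D .
$$
This set is invariant, and $f|_X=A|_\Sigma\times g|_{\mathbb D}$. By Lemma~\ref{l.off} and \eqref{e.gap}, \emph{the measures of maximal entropy of $f$ are exactly those of $A|_\Sigma\times g|_{\mathbb D}$.} The entropy of a measure on a product is at most the sum of the entropies of its marginals. So both marginals of such a measure have maximal entropy.

For item (3), take $\Sigma=\Sigma_0$. Let $g$ be a power of Buzzi's $C^r$ diffeomorphism of the disc, which is the identity near the boundary and has no measure of maximal entropy \cite{Bu}. Its entropy is necessarily positive, and its powers have no maximal measure either. Therefore $f$ has none.

For item (2), let $g$ be a power of Smale's horseshoe map of the disc. Its only measure of maximal entropy is the uniform Bernoulli measure $m$ on a full shift. Choose $c>0$ with $\htop(A)-1<c<\htop(A|_{\Sigma_0})$. Downarowicz and Serafin \cite[Theorem 1]{DS} realize every bounded nonnegative affine upper semicontinuous function on $K$ as the entropy function of a minimal Toeplitz subshift. Apply this to the constant $c$. The subshift has no periodic points and its entropy is smaller than that of $\Sigma_0$. By Krieger's theorem \cite{Kr}, it embeds in $\Sigma_0$. Let $\Sigma$ be its image.

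Every product $\nu\times m$, with $\nu$ invariant on $\Sigma$, has maximal entropy. Conversely, let $\mu$ have maximal entropy, with marginals $\nu$ and $m$. Let $\mathcal P$ be the Bernoulli partition and $\mathcal A$ the $\sigma$-algebra of the first factor. The Abramov--Rokhlin formula gives
$$
H_\mu\Big(\mathcal P\ \Big|\ \mathcal A\vee\bigvee_{j\ge1}g^{-j}\mathcal P\Big)=h_\mu(f)-h_\nu(A)=H_m(\mathcal P).
$$
So $\mathcal P$ is independent of $\mathcal A\vee\bigvee_{j\ge1}g^{-j}\mathcal P$. By invariance and induction, $\mu=\nu\times m$. Thus $\nu\mapsto\nu\times m$ identifies $K$ with the set of measures of maximal entropy. This proves Theorem~\ref{t.D}. \qed

\subsection{An unrelated saddle on $\TT^4$}

The case $k=2$ shows that Theorem~\ref{t.A} does not extend to all saddles, so that genericity is needed in the theorem of \cite{LSYY} on periodic points.

\begin{proposition}\label{p.saddle}
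Some $C^\infty$ diffeomorphism of $\TT^4$ in the bunched Shub class of \cite{LSYY} has a fixed point of index $2$ that is not homoclinically related to $p$.
\end{proposition}

\begin{proof}
Take $k=2$ and $J=1$, with the box centered at $0$. Choose $\varphi_s$ with $\varphi_s(0)=0$ and $\beta\varphi_1'(0)>1$. Take $\kappa>\log\lambda$, and $\Sigma=\{b\}$ for a fixed point $b\ne0$ of $A$. If $A$ is large, the bunching inequalities hold, and scaling $t$ and $t_1$ down to zero joins $f$ to $A\times B$ through partially hyperbolic maps.

The center eigenvalues at $q=(b,0)$ are $\beta\varphi_1'(0)>1$, tangent to $T$, and $\lambda e^{-\kappa}<1$, normal to $T$. Hence $q$ has index $2$ and $W^u(q)\subset T$. Near $p=(0,0)$ the map is linear, so $W^s_{\rm loc}(p)\subset T$. Any intersection of $W^u(q)$ with $W^s(p)$ has an iterate in $W^s_{\rm loc}(p)$. There both manifolds are tangent to the hypersurface $T$, so the intersection is not transverse.
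\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} C.~F. \'Alvarez. Hyperbolicity of maximal entropy measures for certain maps isotopic to Anosov. arXiv:2011.06649.

\bibitem{ACW} A.~Avila, S.~Crovisier and A.~Wilkinson. $C^1$ density of stable ergodicity. {\em Adv. Math.} 379, 2021.

\bibitem{BB} J.~Bahnm\"uller and T.~Bogensch\"utz. A Margulis--Ruelle inequality for random dynamical systems. {\em Arch. Math.} 64, 1995.

\bibitem{Be} S.~Ben Ovadia. Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds. {\em J. Mod. Dyn.} 13, 2018.

\bibitem{Br} M.~Brin. Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature. {\em Funct. Anal. Appl.} 9, 1975.

\bibitem{Bu} J.~Buzzi. $C^r$ surface diffeomorphisms with no maximal entropy measure. {\em Ergodic Theory Dynam. Systems} 34, 2014.

\bibitem{BCS} J.~Buzzi, S.~Crovisier and O.~Sarig. Measures of maximal entropy for surface diffeomorphisms. {\em Ann. of Math.} 195, 2022.

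\bibitem{BF} J.~Buzzi and T.~Fisher. Intrinsic ergodicity for certain nonhyperbolic robustly transitive systems. arXiv:0903.3692.

\bibitem{CP} M.~Carvalho and S.~A. P\'erez. Periodic points and measures for a class of skew-products. {\em Israel J. Math.} 245, 2021.

\bibitem{CGLT} S.~Crovisier, A.~Garc\'ia-Sassi, Y.~Lima and F.~Tal. Measures of maximal entropy for monotone factors of smooth surface diffeomorphisms. arXiv:2611.07236.

\bibitem{DS} T.~Downarowicz and J.~Serafin. Possible entropy functions. {\em Israel J. Math.} 135, 2003.

\bibitem{FPS} T.~Fisher, R.~Potrie and M.~Sambarino. Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov. {\em Math. Z.} 278, 2014.

\bibitem{Fr} J.~Franks. Anosov diffeomorphisms. In {\em Global Analysis}, Proc. Sympos. Pure Math. XIV, 1970.

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub. {\em Invariant manifolds}. Lecture Notes in Math. 583, 1977.

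\bibitem{Kan} I.~Kan. Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin. {\em Bull. Amer. Math. Soc.} 31, 1994.

\bibitem{K} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\em Publ. Math. IH\'ES} 51, 1980.

\bibitem{Kr} W.~Krieger. On the subsystems of topological Markov chains. {\em Ergodic Theory Dynam. Systems} 2, 1982.

\bibitem{LW} F.~Ledrappier and P.~Walters. A relativised variational principle for continuous transformations. {\em J. London Math. Soc.} 16, 1977.

\bibitem{LSYY} C.~Liang, R.~Saghin, F.~Yang and J.~Yang. Shub's example revisited. arXiv preprint, 2023.

\bibitem{LT1} W.~Lin and X.~Tian. A transitive $C^{1+\alpha}$ surface diffeomorphism with positive entropy has at most one measure of maximal entropy. arXiv:2611.29387.

\bibitem{LT2} W.~Lin and X.~Tian. Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three. arXiv:2608.15825.

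\bibitem{Ma} A.~Manning. Topological entropy and the first homology group. In {\em Dynamical Systems, Warwick 1974}, Lecture Notes in Math. 468, 1975.

\bibitem{MPV} K.~Marin, M.~Poletti and F.~Veiga. Exponential mixing of measures of maximal entropy for certain skew products. arXiv:2509.09908.

\bibitem{N} S.~Newhouse. Continuity properties of entropy. {\em Ann. of Math.} 129, 1989.

\bibitem{NY} S.~Newhouse and L.-S. Young. Dynamics of certain skew products. In {\em Geometric Dynamics}, Lecture Notes in Math. 1007, 1983.

\bibitem{PR} A.~Pinto and D.~Rand. Smoothness of holonomies for codimension 1 hyperbolic dynamics. {\em Bull. London Math. Soc.} 34, 2002.

\bibitem{RRTU} F.~Rodriguez Hertz, M.~A. Rodriguez Hertz, A.~Tahzibi and R.~Ures. Maximizing measures for partially hyperbolic systems with compact center leaves. {\em Ergodic Theory Dynam. Systems} 32, 2012.

\bibitem{Sh} M.~Shub. Topologically transitive diffeomorphisms of $T^4$. In {\em Proceedings of the Symposium on Differential Equations and Dynamical Systems}, Springer, 1971.

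\bibitem{Sm} S.~Smale. Diffeomorphisms of the 2-sphere. {\em Proc. Amer. Math. Soc.} 10, 1959.

\end{thebibliography}

\end{document}
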